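\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{The ranks of the factors of a sum of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the factors of a complex form of degree $d$ and Waring rank at
most $s$. We show that an irreducible factor can have rank
superpolynomial in $s$, $d$ and the number of variables. Thus sums of
powers of linear forms are not closed under factoring. For fixed $s$ we
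determine the order of growth of the largest rank of a factor: it is
$d^{\lfloor \log_2 s\rfloor}$, whether the factor is measured by its
Waring rank, border rank, scheme length or catalecticant rank. The upper
bound rests on a factorization theorem: in large degree, a sum of $s$
powers of linear forms has at most one nonlinear irreducible factor.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Waring rank} $r(F)$ of a form $F$ of degree $d$ is the least $s$
for which one can write
$$
F=\ell_1^d+\cdots+\ell_s^d
$$
with linear forms $\ell_j$. In algebraic complexity such an expression is
called a \emph{depth-three powering circuit} (see \cite{Sax}, and
\cite{BLM} for recent progress). A basic question about any way of
representing polynomials is whether the factors of a polynomial with a
short representation have short representations too. Here it reads: if $G$
divides $F$, is $r(G)$ bounded by a polynomial in $r(F)$, the degree of $F$
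and the number of variables?

In characteristic zero the corresponding question has a positive answer
for arithmetic circuits \cite{Kal}, for algebraic branching programs
\cite{ST}, and for formulas and circuits of constant depth \cite{BKR}. In
the last case the depth may increase by a constant, so the result says
nothing about Waring rank.

The answer is negative for sparse polynomials, by the example
$\prod_{i=1}^k(x_i^d-1)$ of von zur Gathen and Kaltofen \cite{GK}, and for
read-once oblivious branching programs \cite{AAD}. The product above is of
no use for Waring rank, since it already has $(d+1)^k$ independent
derivatives. In the opposite direction, the lower bounds for Waring rank
which come from leading monomials do pass from a form to all its multiples
\cite{FSTW}. To our knowledge, the question for sums of powers over $\CC$
has remained open.

We answer it negatively. In Corollary \ref{cor:nonclosure} we give, for
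$s=2^k$, a form in $k+1$ variables of degree $2s+k$ and rank at most $s$
which has an irreducible factor $G$ with
$$
r(G)\ \ge\ s^{\,\log_2 s-\log_2\log_2 s}.
$$
The bound holds even for the \emph{catalecticant rank} $r_H(G)$, hence also
for border rank and scheme length. The catalecticant matrices of $G$ are
the moment matrices of a cube, and multiplication by $k$ linear forms moves
all the mass to the $2^k$ vertices.

We then show that this example has the largest possible order of growth in
the degree. Let $\varphi(s,d)$ and $\varphi_H(s,d)$ be the largest Waring
rank and the largest catalecticant rank of a factor of a form of degree $d$
and Waring rank at most $s$. Put $\kappa=\lfloor\log_2 s\rfloor$. Our main
result, Theorem \ref{thm:main}, states that for $d\ge d_0(s)$
\begin{equation}\label{eq:main}
\binom{\lfloor (d-\kappa)/2\rfloor+\kappa}{\kappa}
\le \varphi_H(s,d)\le \varphi(s,d)\le s\binom{d+\kappa}{\kappa}.
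\end{equation}
As $d\to\infty$, the ratio of the two outer terms tends to
$2^\kappa s\le s^2$.

The main step towards the upper bound is Theorem \ref{thm:ritt}: in large
degree, a form of rank at most $s$ is a product of linear forms and at most
one further irreducible form. This can be compared with Ritt's theory of
exponential sums \cite{Ritt}, where the ``simple'' factors play the role of
our linear ones. The proof combines the theorem of Brownawell--Masser and
Voloch on vanishing sums with an auxiliary polynomial in the manner of
Stepanov \cite{Ste}. Related estimates for common zeros on curves appear in
\cite{CZ}. Our proof gives no value for $d_0(s)$, and we do not prove an
upper bound like \eqref{eq:main} for arbitrary factors below this threshold
(see Remark \ref{rem:open}).

\vskip.08in
Section \ref{sec:prelim} fixes the notation and states the results that we
quote. Section \ref{sec:linear} treats division by linear forms and
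contains the examples. In Section \ref{sec:nonlinear} we prove the
factorization theorem and deduce \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
All polynomials have complex coefficients. An irreducible polynomial is
\emph{nonlinear} if its degree is at least $2$.

We write $\OO=\CC[[x,y]]$ and denote by $\mm$ its maximal ideal. The
\emph{colength} of an ideal $I\subset\OO$ is $\dim_\CC\OO/I$. The
\emph{Tjurina ideal} of $f\in\OO$ is $(f,\partial_xf,\partial_yf)$, and
$E=x\partial_x+y\partial_y$ is the Euler operator. For ternary forms $g,h$
and a point $p\in\PP^2$, we denote by $\mult_p g$ the multiplicity of $g$
at $p$. The intersection multiplicity $I_p(g,h)$ is the colength of $(g,h)$
in affine coordinates centered at $p$.

\begin{remark}\label{rem:nakayama}
An ideal $I\subset\OO$ of colength at most $C$ contains $\mm^C$, so that
$\mm^{C+1}\subset\mm I$. By Nakayama's lemma, $I$ does not change if we add
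elements of $\mm^{C+1}$ to its generators.
\end{remark}

\subsection{Ranks of factors}

\begin{definition}[Catalecticant rank]
The catalecticant rank $r_H(F)$ of a form $F$ is the maximum over $i$ of
the dimension of the space spanned by the partial derivatives of $F$ of
order $i$.
\end{definition}

Differentiating a Waring decomposition shows that $r_H(F)\le r(F)$. The
border rank, the scheme length (or cactus rank) and the smoothable rank of
$F$ all lie between $r_H(F)$ and $r(F)$, see \cite[table (1)]{BBM}. We
therefore prove lower bounds for $r_H$ and, in the main theorem, upper
bounds for $r$.

Since the $e$-th powers of linear forms span the forms of degree $e$, a
form $G$ of degree $e$ in $k+1$ variables satisfies
\begin{equation}\label{eq:trivial}
r(G)\le\binom{e+k}{k}.
\end{equation}

\begin{remark}\label{rem:independent}
If $\ell_1,\ldots,\ell_t$ are nonzero, pairwise non-proportional linear
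forms and $d\ge t-1$, then $\ell_1^d,\ldots,\ell_t^d$ are linearly
independent. This follows by restricting to a general projective line and
using the Vandermonde determinant.
\end{remark}

\begin{definition}
For $s\ge2$ and $d\ge1$, let $\varphi(s,d)$ (resp. $\varphi_H(s,d)$) be the
maximum of $r(G)$ (resp. $r_H(G)$) over all factors $G$ of positive degree
of all nonzero forms $F$ of degree $d$, in any number of variables, with
$r(F)\le s$.
\end{definition}

\subsection{Vanishing sums on curves}
We need the following consequence of the theorem of Brownawell--Masser
\cite{BM} and Voloch \cite{Vol}. Their theorem bounds the height of the
point $(u_1:\cdots:u_t)$, which is at least the degree of each ratio.

\begin{theorem}[\cite{BM}, \cite{Vol}]\label{thm:BM}
Let $X$ be a smooth irreducible complex projective curve of genus $\gamma$,
and let $S\subset X$ be finite. Let $u_1,\ldots,u_t$ be nonzero rational
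functions on $X$ with all their zeros and poles in $S$. Suppose that
$u_1+\cdots+u_t=0$ and that no nonempty proper subsum vanishes. Then for
all $i,j$
$$
\deg (u_i/u_j)\le \frac{t^2}{2}\,\bigl(|S|+2\gamma\bigr).
$$
\end{theorem}

\section{Division by linear forms}\label{sec:linear}

\subsection{Factors of large rank}

\begin{definition}[Moment form of the cube]
For $k,e\ge1$ we set
$$
G_{k,e}=\int_{[-1,1]^k}(x_0+t_1x_1+\cdots+t_kx_k)^e\,dt_1\cdots dt_k.
$$
\end{definition}

The identity in part (a) below is a homogeneous component of the classical
formula for the Fourier--Laplace transform of a box, see \cite{BHR}. Part
(b) is the usual positivity of moment matrices, see \cite{Rez}.

\begin{proposition}\label{prop:cube}
Let $d=e+k$.
\begin{itemize}
\item[(a)] The form $x_1\cdots x_k\,G_{k,e}$ has rank at most $2^k$. More
precisely,
\begin{equation}\label{eq:cube}
\frac{d!}{e!}\,x_1\cdots x_k\,G_{k,e}
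=\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\,
\Bigl(x_0+\sum_{i=1}^k\epsilon_ix_i\Bigr)^d .
\end{equation}
\item[(b)] $r_H(G_{k,e})\ge\binom{\lfloor e/2\rfloor+k}{k}$.
\item[(c)] If $k\ge2$ and $e$ is even, then $G_{k,e}$ is irreducible.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Both sides of \eqref{eq:cube} equal the integral over the cube of
$$
\partial_{t_1}\cdots\partial_{t_k}(x_0+t_1x_1+\cdots+t_kx_k)^d.
$$

(b) Let $i=\lfloor e/2\rfloor$, and let $P$ be a form of degree $i$ in
$k+1$ variables with $P(\partial)G_{k,e}=0$. Let $\overline P$ be obtained
by conjugating the coefficients of $P$. Then
$$
0=\partial_{x_0}^{\,e-2i}\,\overline P(\partial)P(\partial)G_{k,e}
=e!\int_{[-1,1]^k}|P(1,t_1,\ldots,t_k)|^2\,dt,
$$
so $P=0$. Hence the $\binom{i+k}{k}$ derivatives of order $i$ are linearly
independent.

(c) Setting $x_3=\cdots=x_k=0$ in $G_{k,e}$ gives $2^{k-2}G_{2,e}$. It is
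therefore enough to show that the plane curve $G_{2,e}=0$ is smooth.

By \eqref{eq:cube} with $k=1$, the restriction of $G_{2,e}$ to the line
$x_2=0$ is a nonzero multiple of
$$
\bigl((x_0+x_1)^{e+1}-(x_0-x_1)^{e+1}\bigr)/x_1.
$$
This binary form has simple roots. So there is no singular point on
$x_2=0$, and by symmetry there is none on $x_1=0$.

Suppose that $p$ is a singular point. Denote by $a_{\epsilon}$ the value at
$p$ of $\ell_\epsilon=x_0+\epsilon_1x_1+\epsilon_2x_2$. The gradient of the
right side of \eqref{eq:cube} vanishes at $p$, that is,
$$
\sum_\epsilon\epsilon_1\epsilon_2\,a_\epsilon^{e+1}\,\ell_\epsilon=0.
$$
Up to a scalar, the only linear relation among the four forms
$\ell_\epsilon$ is $\sum_\epsilon\epsilon_1\epsilon_2\ell_\epsilon=0$. Thus
the four numbers $a_\epsilon^{e+1}$ are equal. They are nonzero, because
the $\ell_\epsilon$ have no common zero in $\PP^2$. So the $a_\epsilon$ lie
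on a circle centered at $0$, and
$$
a_{++}+a_{--}=a_{+-}+a_{-+}.
$$
This common sum is nonzero, since $e+1$ is odd and
$a_{++}^{e+1}=a_{--}^{e+1}\ne0$. An unordered pair of points of a circle is
determined by its midpoint, unless the midpoint is the center. Hence
$a_{++}$ equals $a_{+-}$ or $a_{-+}$. This means that $x_1x_2$ vanishes at
$p$, which we have excluded.
\end{proof}

\begin{example}
For $k=e=2$, the form \eqref{eq:cube} is
$16\,x_1x_2(3x_0^2+x_1^2+x_2^2)$. For $k=2$ and $e=4$ it is a ternary
sextic of rank at most $4$. It is divisible by the smooth quartic
$G_{2,4}$, whose rank is at least $6$.
\end{example}

\begin{corollary}\label{cor:nonclosure}
Let $k\ge2$ and $s=2^k$. There is a form of degree $2s+k$ in $k+1$
variables, of rank at most $s$, with an irreducible factor $G$ such that
$$
r(G)\ge r_H(G)\ge\binom{s+k}{k}\ge s^{\,\log_2s-\log_2\log_2s}.
$$
In particular, if $\rho$ is any notion of rank with $r_H\le\rho\le r$, the
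value of $\rho$ on the irreducible factors of a form $F$ is not bounded by
a polynomial in $\rho(F)$, $\deg F$ and the number of variables.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:cube} with $e=2s$, and use
$\binom{s+k}{k}\ge(s/k)^k$.
\end{proof}

\begin{remark}
After a linear substitution, the factor is hard for a stronger model. A
read-once oblivious branching program of width $w$ is a product of matrices
of size at most $w\times w$, one for each variable and with entries
polynomial in that variable, the first being a row and the last a column.
Substitute $x=Az$ in Corollary \ref{cor:nonclosure}, where $A$ is a
$(k+1)\times(2k+2)$ matrix all of whose maximal minors are nonzero. The
multiple still has rank at most $s$, and $G(Az)$ is still irreducible.

For any division of the variables $z$ into halves $u,v$, we have
$G(Az)=G(A'u+A''v)$ with $A',A''$ invertible. As a matrix indexed by $u$
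and $v$, this has rank equal to the dimension of the span of the translates
of $G$. That span contains all derivatives of $G$. Cutting a program in the
middle, as in \cite{Nis}, gives $w\ge r_H(G)$ for every order of the
variables. So the failure of closure found in \cite{AAD} already occurs for
multiples of small Waring rank.
\end{remark}

\subsection{Upper bounds for quotients}
The next lemma is an instance of the leading monomial method
(cf. \cite{FSTW}).

\begin{lemma}\label{lem:leading}
Let $F$ be a nonzero form in variables $x_1,\ldots,x_k$ and
$y=(y_1,\ldots,y_n)$. Suppose that $x_1\cdots x_k$ divides $F$ and that the
total degree $\deg_yF$ is at least $k$. Then $r_H(F)\ge2^k$.
\end{lemma}

\begin{proof}
Choose a monomial order which first compares the total degree in $y$. The
leading monomial $m$ of $F$ is divisible by $x_1\cdots x_k$ and has degree
at least $k$ in $y$. For each $J\subset\{1,\ldots,k\}$, multiply
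$\prod_{j\in J}x_j$ by a monomial in $y$ so as to obtain a divisor $m_J$ of
$m$ of degree $k$. The $2^k$ derivatives $m_J(\partial)F$ have the distinct
leading monomials $m/m_J$, so they are linearly independent.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $s\ge2$, $\kappa=\lfloor\log_2s\rfloor$ and
$d\ge(\kappa+1)(\kappa+2)$. Let $F=\Lambda G$ be a nonzero form of degree
$d$ with $r_H(F)\le s$, where $\Lambda$ is a product of linear forms.
\begin{itemize}
\item[(a)] The linear factors of $\Lambda$ span a space of dimension at
most $\kappa+1$.
\item[(b)] $r_H(G)\le(\kappa+1)\,s\binom{d+\kappa}{\kappa}$.
\item[(c)] If $r(F)\le s$ and $d\ge s+\kappa$, then
$r(G)\le s\binom{d+\kappa}{\kappa}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Otherwise $x_1\cdots x_{\kappa+2}$ divides $F$ in suitable coordinates
$x_1,\ldots,x_{\kappa+2},y$. Take any monomial of $F$. For some $i$, its
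total degree in $x_i$ and $y$ is at least $d/(\kappa+2)\ge\kappa+1$. Lemma
\ref{lem:leading}, applied to the $\kappa+1$ variables $x_j$ with $j\ne i$,
gives $r_H(F)\ge2^{\kappa+1}>s$, a contradiction.

For the rest of the proof, choose coordinates $x=(x_1,\ldots,x_k)$ and $y$
such that the $x_i$ divide $\Lambda$ and $\Lambda\in\CC[x]$. By (a) and
Lemma \ref{lem:leading}, there are two cases:
\begin{equation}\label{eq:cases}
k\le\kappa,\qquad\text{or}\qquad k=\kappa+1\ \text{ and }\ \deg_yF\le\kappa.
\end{equation}

(b) We have $\partial_y^\beta F=\Lambda\,\partial_y^\beta G$. So for each
$b$, the derivatives $\partial_y^\beta G$ with $|\beta|=b$ span a space of
dimension at most $s$, which is zero if $b>\deg_yF$. The derivatives of $G$
of order $i\le d$ are obtained from these spaces by applying the operators
$\partial_x^\alpha$ with $|\alpha|=i-b$. In the first case of
\eqref{eq:cases} there are $\binom{i+k}{k}\le\binom{d+\kappa}{\kappa}$ such
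operators in total. In the second case at most $\kappa+1$ values of $b$
contribute, each with at most $\binom{d+\kappa}{\kappa}$ operators.

(c) Write $F=\sum_{j=1}^t\ell_j^d$ with $t\le s$ and pairwise
non-proportional nonzero $\ell_j$. Let $\mu_j(y)=\ell_j(0,y)$.

Suppose first that $k\le\kappa$. Let $U\subset\CC[y]$ be the span of $1$
and of all powers of the $\mu_j$, so that $F\in\CC[x]\otimes U$.
Multiplication by $\Lambda$ is injective on $\CC[x]\otimes(\CC[y]/U)$,
hence $G\in\CC[x]\otimes U$ as well. Taking homogeneous parts, we get
$$
G=\sum_{j=1}^tG_j(x_1,\ldots,x_k,\mu_j)
$$
with forms $G_j$ of degree $\deg G$ in $k+1$ variables. The bound follows
from \eqref{eq:trivial}.

In the second case of \eqref{eq:cases}, differentiate $F$ exactly
$\kappa+1$ times along a direction $v$ in the $y$-space. This gives
$\sum_j\mu_j(v)^{\kappa+1}\ell_j^{d-\kappa-1}=0$. Since
$d-\kappa-1\ge t-1$, Remark \ref{rem:independent} shows that all the
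$\mu_j$ are zero. Thus $F$, and with it $G$, involves only the $\kappa+1$
variables $x$, and \eqref{eq:trivial} applies again.
\end{proof}

\section{The nonlinear factors}\label{sec:nonlinear}

In this section we show that, in large degree, Proposition
\ref{prop:quotient} covers every factorization of a form of bounded rank.
Two nonlinear components of a plane curve $\sum\ell_j^d=0$ would have
degrees of order $d$, hence an intersection number of order $d^2$. We will
see that the singular points of the curve cannot account for so much.

We fix $s\ge2$ and assume $d\ge s$. A \emph{power sum} is a form
$$
F=\ell_1^d+\cdots+\ell_t^d,\qquad 1\le t\le s,
$$
together with the nonzero, pairwise non-proportional linear forms $\ell_j$.
A power sum is nonzero by Remark \ref{rem:independent}, and its nonempty
subsums are power sums. It is \emph{ternary} if the $\ell_j$ are forms in
three variables. They need not span the space of all such linear forms.

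\begin{lemma}\label{lem:degree}
Every nonlinear irreducible factor $g$ of a ternary power sum has degree at
least $d/s^3$.
\end{lemma}

\begin{proof}
Let $\delta=\deg g$, and let $X$ be the normalization of the curve $g=0$.
The functions $u_j=(\ell_j/\ell_1)^d$ on $X$ are nonzero and their sum is
zero. Their zeros and poles lie in a set $S$ with $|S|\le s\delta$. A
minimal vanishing subsum contains two terms $u_i,u_j$ with $i\neq j$.

Let $m\ge0$ be the multiplicity of $g$ at the point $\ell_i=\ell_j=0$. The
function $\ell_i/\ell_j$ is the projection from this point, so its degree
on $X$ is $\nu=\delta-m\ge1$. The genus of $X$ satisfies
$$
\gamma\le\frac{(\delta-1)(\delta-2)}2-\frac{m(m-1)}2\le\delta\nu.
$$
Theorem \ref{thm:BM} now gives
$d\nu\le\frac{s^2}{2}(s\delta+2\delta\nu)\le s^3\delta\nu$.
\end{proof}

The next lemma provides a form whose multiplicity at the singular points is
large compared with its degree divided by $d$.

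\begin{lemma}\label{lem:auxiliary}
For every integer $M\ge1$ there is $d_1=d_1(s,M)$ with the following
property. If $F$ is a ternary power sum of degree $d\ge d_1$, there is a
nonzero ternary form $\Phi$ of degree at most $3sM^2d$ such that
$\mult_p\Phi\ge M^3$ at every point $p$ with $\mult_pF\ge2$ and
$\ell_1(p)\cdots\ell_t(p)\neq0$.
\end{lemma}

\begin{proof}
Let $n\le3$ be the dimension of the span of the $\ell_j$. The space
$$
K=\Bigl\{U\in\CC^t\ \Big|\ \sum_jU_j\ell_j=0\Bigr\}
$$
has dimension $t-n$. Put $u=(\ell_1^{d-1},\ldots,\ell_t^{d-1})$. The
gradient of $F$ vanishes at $p$ if and only if $u(p)\in K$. If $t=n$, there
are no points to consider and we take $\Phi=1$. So assume $t>n$, which
forces $n\in\{2,3\}$.

Choose a basis $x_0=\ell_1,x_1,\ldots,x_{n-1}$ of the span of the $\ell_j$.
We work in the chart $x_0=1$, which contains all the points in question.
Set
$$
T=M^3,\qquad A=sT,\qquad B=2sM^2,\qquad \Pi=\ell_1\cdots\ell_t.
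$$
Let $W_a$ be the space of polynomials
$\sum_{|\beta|=B}P_\beta(x_1,\ldots,x_{n-1})\,U^\beta$ with
$\deg P_\beta\le a$, where $U=(U_1,\ldots,U_t)$ are new variables. For
$1\le i\le n-1$ define linear maps $D_i:W_a\to W_{a+s}$ by
$$
D_i(P\,U^\beta)=\Bigl(\Pi\,\partial_iP
+(d-1)P\sum_j\beta_j\,(\partial_i\ell_j)\,\frac{\Pi}{\ell_j}\Bigr)U^\beta .
$$
Under the substitution $U=u(x)$, the map $D_i$ becomes $\Pi\partial_i$.

We look for $\Theta\in W_A$ such that
$D_1^{\alpha_1}\cdots D_{n-1}^{\alpha_{n-1}}\Theta$ vanishes identically on
$\CC^{n-1}\times K$ whenever $|\alpha|<T$. There are at most $T^{n-1}$ such
polynomials, and they lie in $W_{2A}$. So the number of linear conditions
is at most
$$
N_1=T^{n-1}\binom{2A+n-1}{n-1}\binom{B+t-n-1}{t-n-1},
$$
while $W_A$ has dimension $N_2=\binom{A+n-1}{n-1}\binom{B+t-1}{t-1}$. Since
$n\le3$,
$$
\frac{N_2}{N_1}\ge\frac1{(2T)^{n-1}}\prod_{i=t-n}^{t-1}\frac{B+i}{i}
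\ge\frac{(2M^2)^n}{(2M^3)^{n-1}}>1.
$$
Hence there is a nonzero solution $\Theta=\sum P_\beta U^\beta$. Homogenize
the $P_\beta$ to degree $A$ with $x_0$, and let
$\Phi=\sum_\beta P_\beta\,u^\beta$. Its degree is $A+B(d-1)$, which is at
most $3sM^2d$ if $d\ge M$.

Let $p$ be as in the statement. Then $u(p)\in K$, so in our chart
$$
(\Pi\partial_1)^{\alpha_1}\cdots(\Pi\partial_{n-1})^{\alpha_{n-1}}\Phi
$$
vanishes at $p$ for all $|\alpha|<T$. This operator is
$\Pi^{|\alpha|}\partial^\alpha$ plus terms of lower order, and
$\Pi(p)\ne0$. By induction on $|\alpha|$ we get $\mult_p\Phi\ge T$.

It remains to see that $\Phi\ne0$ for large $d$. Suppose that $\Phi=0$.
Restrict to a general line, on which the $\ell_j$ have distinct zeros and
the nonzero $P_\beta$ remain nonzero. The sum $\sum P_\beta u^\beta$ has at
most $N=\binom{B+s-1}{s-1}$ nonzero terms, and together they vanish at no
more than $s+AN$ points. Take a minimal vanishing subsum and divide it by
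one of its terms. It contains two terms with exponents $\beta\ne\beta'$.
Choose $j$ with $\beta_j\ne\beta'_j$. At the zero of $\ell_j$, the ratio of
these two terms has a zero or a pole of order at least $d-1-A$. Theorem
\ref{thm:BM} gives
$$
d-1-A\le N^2(s+AN)/2,
$$
which bounds $d$ in terms of $s$ and $M$.
\end{proof}

\begin{corollary}\label{cor:repeated}
Let $M>3s^4$ and $d\ge d_1(s,M)$. A ternary power sum of degree $d$ has no
repeated nonlinear irreducible factor. Up to scalars, it has at most
$s+3sd/M$ repeated linear factors.
\end{corollary}

\begin{proof}
Let $q$ be a repeated irreducible factor which is not proportional to any
$\ell_j$. Lemma \ref{lem:auxiliary} applies to the general point of the
curve $q=0$, so $q^{M^3}$ divides $\Phi$. Hence the degrees of all such $q$
add up to at most $3sd/M$. This is less than $d/s^3$, so they are all
linear by Lemma \ref{lem:degree}.
\end{proof}

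We next bound the contribution of a single point. The bounds come from a
standard Noetherian argument, in which the exponent $d$ is one of the
parameters.

\begin{lemma}\label{lem:noether}
There is an integer $C=C(s)\ge1$, independent of $d$, with the following
property. Let
$$
f=\sum_{j=1}^sc_j(1+\lambda_j)^d\neq0,
$$
where $c_j\in\CC$ and the $\lambda_j$ are linear forms in $x,y$, possibly
zero. Then $\ord f\le C$. Moreover, let $\Lambda$ be a form of degree $a$
in $x,y$ dividing $f$, let $f_0=f/\Lambda$, and let $L$ be a linear form in
$x,y$. Then each of the ideals
\begin{equation}\label{eq:ideals}
(f_0,L),\qquad(f_0,\partial_xf_0,\partial_yf_0),\qquad
\bigl(f,\,(E+a-d)f_0\bigr)
\end{equation}
has colength either infinite or at most $C$.
\end{lemma}

\begin{proof}
Consider first any family of ideals $I_\tau\subset\OO$, $\tau\in\CC^N$,
generated by finitely many power series whose coefficients are polynomials
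in $\tau$. By Nakayama's lemma, $I_\tau$ has colength greater than $m$ if
and only if $I_\tau+\mm^{m+1}$ does. This is an upper bound on the rank of
a finite matrix with entries polynomial in $\tau$, so it defines a Zariski
closed set $Z_m\subset\CC^N$. The chain $Z_0\supset Z_1\supset\cdots$ is
eventually constant. Hence the finite colengths in the family are bounded.

By the binomial formula, each Taylor coefficient of $f$ is a polynomial in
$d$, the $c_j$ and the coefficients of the $\lambda_j$. So the ideals
$(f,L)$ belong to one family as above. For general $L$ the colength of
$(f,L)$ is $\ord f$, which is therefore bounded.

Since $a\le\ord f$, we may now fix $a$. A linear change of $x,y$ preserves
the shape of $f$, the operator $E$ and the Tjurina ideal. So we may assume
that the coefficient of $y^a$ in $\Lambda$ is $1$. Each homogeneous
component of $f_0$ is then the quotient of a homogeneous component of $f$
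in the Euclidean division by $\Lambda$ with respect to $y$. Its
coefficients are given by fixed polynomials in the previous parameters and
the coefficients of $\Lambda$. Thus each ideal in \eqref{eq:ideals} belongs
to a family as above, which depends only on $s$ and $a$.
\end{proof}

\begin{definition}[Exceptional point]
Let $F=\sum_j\ell_j^d$ be a ternary power sum with at least two terms. A
point $p\in\PP^2$ is exceptional in either of the following cases:
\begin{itemize}
\item at least two of the $\ell_j$ vanish at $p$;
\item exactly one form $\ell_j$ vanishes at $p$, and $p$ lies on a repeated
linear factor of $F-\ell_j^d$ which is not proportional to $\ell_j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:local}
Let $M>3s^4$ and $d\ge\max\{d_1(s,M),2C+2\}$. Let $F$ be a ternary power
sum of degree $d$ whose forms $\ell_j$ span a space of dimension $3$. Let
$g,h$ be non-proportional nonlinear irreducible factors of $F$. Then for
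every $p\in\PP^2$:
\begin{itemize}
\item[(a)] $\mult_pF\le C$;
\item[(b)] $I_p(g,h)\le C$ if $p$ is not exceptional;
\item[(c)] $I_p(g,h)\le C(d+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take affine coordinates $x,y$ centered at $p$, and write $F=f+b$, where $f$
is the sum of the terms with $\ell_j(p)\ne0$. There is at least one such
term, so $f$ is nonzero and has the shape of Lemma \ref{lem:noether}. By
Corollary \ref{cor:repeated}, it has no repeated nonlinear irreducible
factor. The remainder $b$ is zero or a form of degree $d$ in $x,y$.

(a) Since $\ord f\le C<d$, we have $\ord F=\ord f\le C$.

(b) If no $\ell_j$ vanishes at $p$, let $\Lambda$ be the product, with
multiplicities, of the linear factors of $f$ which vanish at $p$. If
exactly one form $\ell_j$ vanishes at $p$, let $\Lambda$ be the highest
power of $\ell_j$ dividing $f$. In both cases $\deg\Lambda\le C$, and
$\Lambda$ divides $b$, which is $0$ or $\ell_j^d$.

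As $p$ is not exceptional, $f_0=f/\Lambda$ has no repeated irreducible
factor vanishing at $p$. So its Tjurina ideal has finite colength, which is
at most $C$ by Lemma \ref{lem:noether}. We have
$$
F/\Lambda-f_0\in\mm^{d-C}\subset\mm^{C+2}.
$$
By Remark \ref{rem:nakayama}, $F/\Lambda$ has the same Tjurina ideal as
$f_0$. This ideal is contained in $(g,h)$, because $gh$ divides
$F/\Lambda$. Hence $I_p(g,h)\le C$.

(c) Now let $\Lambda$ be the product, with multiplicities, of all linear
factors of $f$ which vanish at $p$. Put $a=\deg\Lambda\le C$,
$f_0=f/\Lambda$ and $H=(E+a-d)f_0$. Since $Eb=d\,b$, we have
\begin{equation}\label{eq:euler}
\Lambda H=(E-d)f=(E-d)F\in(g,h).
\end{equation}

We claim that no irreducible factor $q$ of $f$ vanishing at $p$ divides
$H$. Suppose first that $q$ is linear. The restriction of $f_0$ to the line
$q=0$ is nonzero, and its order $\nu$ at $p$ is at most $C$ by Lemma
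\ref{lem:noether}. The operator $E+a-d$ multiplies its lowest term by
$\nu+a-d\ne0$. So $H$ does not vanish on this line. Suppose next that $q$
is nonlinear, so that it divides $f_0$ exactly once. If $q$ divides $H$, it
divides $Ef_0$, and hence it divides $Eq$. Then $Eq$ is a scalar multiple
of $q$, so $q$ is homogeneous in $x,y$. This is impossible for a nonlinear
irreducible polynomial, and the claim is proved.

Thus $(f,H)$ has finite colength, which is at most $C$ by Lemma
\ref{lem:noether}. By Remark \ref{rem:nakayama} we have
$(f,H)=(F,H)\subset(g,H)$, so $I_p(g,H)\le C$. From \eqref{eq:euler} and
B\'ezout's theorem we conclude that
$$
I_p(g,h)\le I_p(g,\Lambda)+I_p(g,H)\le a\deg g+C\le C(d+1).
$$
\end{proof}

\begin{theorem}\label{thm:ritt}
For every $s\ge2$ there is $d_2(s)$ such that every nonzero form of degree
$d\ge d_2(s)$ and rank at most $s$, in any number of variables, has at most
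one nonlinear irreducible factor, counted with multiplicity.
\end{theorem}

\begin{proof}
Fix $M=10\,Cs^8$, and let $d\ge\max\{s,d_1(s,M),2C+2\}$. A minimal Waring
decomposition presents the form as a power sum $F=\sum_j\ell_j^d$. Suppose
that $gh$ divides $F$, where $g$ and $h$ are nonlinear and irreducible.

Binary forms split into linear factors, so the $\ell_j$ span a space of
dimension at least $3$. Restrict to a general projective plane. The
$\ell_j$ remain pairwise non-proportional and span a space of dimension
$3$, and $g,h$ remain irreducible by Bertini's theorem. So we may assume
that $F$ is ternary. By Corollary \ref{cor:repeated}, $g$ and $h$ are not
proportional. By Lemma \ref{lem:degree} and B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
\frac{d^2}{s^6}\le\deg g\cdot\deg h=\sum_pI_p(g,h).
\end{equation}

We first count the common zeros of $g$ and $h$ at which no $\ell_j$
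vanishes. At such a point $p$ we have $\mult_pF\ge2$. Write the form of
Lemma \ref{lem:auxiliary} as $\Phi=g^m\Psi$, where $g$ does not divide
$\Psi$. Lemma \ref{lem:degree} gives $m\le3s^4M^2$. By Lemma
\ref{lem:local}(a),
$$
\mult_p\Psi\ge M^3-3s^4M^2C\ge M^3/2.
$$
The intersection number of $g$ and $\Psi$ is at most $3sM^2d^2$. Hence
there are at most $6sd^2/M$ such points.

The other common zeros lie on $g=0$ and on one of the lines $\ell_j=0$, so
there are at most $sd$ of them. By Corollary \ref{cor:repeated}, applied to
the power sums $F-\ell_j^d$, the number of exceptional points is at most
$$
s^2+s\,(s+3sd/M)=2s^2+3s^2d/M.
$$

Inserting these counts and Lemma \ref{lem:local}(b),(c) into
\eqref{eq:bezout}, we obtain
$$
\frac{d^2}{s^6}\le C\Bigl(\frac{6sd^2}{M}+sd\Bigr)
+C(d+1)\Bigl(2s^2+\frac{3s^2d}{M}\Bigr).
$$
The right side is a quadratic polynomial in $d$ whose coefficients depend
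only on $s$. Its leading coefficient is at most $9Cs^2/M=9/(10s^6)$. So the
inequality fails as soon as $d$ exceeds a bound depending only on $s$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $\kappa=\lfloor\log_2s\rfloor$. There is $d_0(s)$ such that
for all $d\ge d_0(s)$
$$
\binom{\lfloor (d-\kappa)/2\rfloor+\kappa}{\kappa}
\le \varphi_H(s,d)\le \varphi(s,d)\le s\binom{d+\kappa}{\kappa}.
$$
The first two inequalities hold for all $d>\kappa$.
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{prop:cube}(a),(b) with $k=\kappa$
and $e=d-\kappa$. The second follows from $r_H\le r$.

For the third, let $d_0(s)$ be the largest of $d_2(s)$,
$(\kappa+1)(\kappa+2)$ and $s+\kappa$. Let $F=GG'$ be nonzero, of degree
$d\ge d_0(s)$ and of rank at most $s$. By Theorem \ref{thm:ritt}, one of
$G,G'$ has no nonlinear irreducible factor. If this is $G'$, the bound on
$r(G)$ is Proposition \ref{prop:quotient}(c). If it is $G$, then $G$ is a
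form in at most $\kappa+1$ linear forms by Proposition
\ref{prop:quotient}(a), and we conclude with \eqref{eq:trivial}.
\end{proof}

\begin{corollary}
Fix $s\ge2$, and let $\rho$ be the catalecticant rank, the scheme length,
the border rank, the smoothable rank or the Waring rank. The largest value
of $\rho$ on a factor of a nonzero form of degree $d$ and Waring rank at
most $s$ is $\Theta(d^{\lfloor\log_2s\rfloor})$ as $d\to\infty$.
\end{corollary}

\begin{proof}
Each of these ranks lies between $r_H$ and $r$, so Theorem \ref{thm:main}
applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:ritt} does not extend to border rank. For every $m\ge1$,
the form
$$
x^{2m}z^2-y^{2m}w^2=(x^mz-y^mw)(x^mz+y^mw)
$$
has border rank at most $6$ and two nonlinear irreducible factors. Nor can
the threshold be independent of $s$: the product
$(x^m+y^m+z^m)(u^m+v^m+w^m)$ has degree $2m$ and, by \eqref{eq:trivial},
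rank at most $9(2m+1)$.
\end{remark}

\begin{remark}\label{rem:open}
Corollary \ref{cor:nonclosure} and Proposition \ref{prop:quotient} are
explicit in both $s$ and $d$. The threshold $d_0(s)$ is not, because it
depends on the constant of Lemma \ref{lem:noether}. We do not know whether
$\varphi(s,d)\le(sd)^{O(\log s)}$ holds for all $s$ and $d$, with an
absolute constant in the exponent. By Corollary \ref{cor:nonclosure}, such
a bound would be optimal up to that constant.
\end{remark}

\end{document}
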